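\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{{\rm i}}
\newcommand{\rd}{{\rm d}}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\m}{meas}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\title{\Large Local and Uniform Large Deviation Bounds\\ for the Riemann Zeta Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under the Riemann Hypothesis, we prove that the proportion of $t\in[T,T+T^\theta]$ for which $\log\zeta(1/2+\ii t)$ lies within a suitable bounded distance of a complex number $Z$ has the exact order
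$$
\frac{e^{-|Z|^2/\log\log T}}{\log\log T},
$$
for every $0<\theta\leq 1$, whenever $\re Z\geq0$ and $|Z|\ll\log\log T$. This refines the tail bound of Arguin, Bailey and Roberts. We also make that bound uniform in the height, with $\exp(\OO(4^k/k))$ in place of $\exp(e^{ck})$. Finally, we prove it without any hypothesis, up to an additive term proportional to the fraction of zeros off the critical line.
\end{abstract}

\section{Introduction}

\subsection{Main Results}
The Riemann zeta function is the meromorphic continuation of the Euler product $\prod_p(1-p^{-s})^{-1}$, $\re s>1$. It obeys a functional equation $\zeta(s)=\chi(s)\zeta(1-s)$, and the Riemann Hypothesis places its nontrivial zeros on the line $\re s=1/2$. Away from the ordinates of zeros, we define $\log\zeta$ by continuation along horizontal lines from $+\infty$.

We study the values of $\log\zeta(1/2+\ii t)$ on the scale $\log\log T$. Under the Riemann Hypothesis, Arguin, Bailey and Roberts \cite{ABR26} showed that for fixed $k>0$ and $V\sim k\log\log T$,
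\begin{equation}\label{eqn: ABR}
\frac1T\m\big\{t\in[T,2T]:\log|\zeta(1/2+\ii t)|>V\big\}\leq C_k\frac{e^{-V^2/\log\log T}}{\sqrt{\log\log T}},\qquad C_k=\exp(e^{ck}).
\end{equation}
Our first result replaces the half-plane $\{\re\log\zeta>V\}$ by a disc of bounded radius. It is two-sided and holds in every interval of polynomial length.

\begin{thm}\label{thm: local}
Assume the Riemann Hypothesis. Let $0<\theta\leq1$ and $K>0$. There is $C=C(\theta,K)$ such that, for $T$ large enough and all $Z\in\C$ with $\re Z\geq0$ and $|Z|\leq K\log\log T$,
$$
\frac1{T^\theta}\m\big\{t\in[T,T+T^\theta]:|\log\zeta(1/2+\ii t)-Z|\leq C\big\}\asymp_{\theta,K}\frac{e^{-|Z|^2/\log\log T}}{\log\log T}.
$$
The upper bound holds for any fixed radius. The lower bound also holds when $\re Z<0$.
\end{thm}

For bounded $Z$, this is the order of magnitude in the local limit conjecture of Delbaen, Kowalski and Nikeghbali \cite{DKN15}. The sharp results that we know on the scale $\log\log T$ concern the tail of one coordinate. The bound \eqref{eqn: ABR} is unconditional for $0<k<2$ by \cite{AB23}, and a lower bound of the same order is proved for all $k>0$ in \cite{AC26}. Hagen and Heap \cite{HH26} obtain an asymptotic for $V=o(\log\log T)$, and Hughes \cite{Hug26} gives two-sided tail bounds for the argument.

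The second result concerns the constant and the range in \eqref{eqn: ABR}. Both $k$ and $V$ may depend on $T$ in any way.

\begin{thm}\label{thm: uniform}
Assume the Riemann Hypothesis. There is an absolute constant $A$ such that, if $0<\theta\leq1$ and $H=T^\theta\geq A$, then for all $k>0$ and $V\in\R$,
$$
\frac1H\m\big\{t\in[T,T+H]:\log|\zeta(1/2+\ii t)|>V\big\}\leq\exp\Big(\frac{A\,4^{k/\theta}}{1+k/\theta}\Big)\frac{(\log H)^{k^2}e^{-2kV}}{k\sqrt{\log\log H}}.
$$
\end{thm}

The choice $\theta=1$, $k=V/\log\log T$ gives \eqref{eqn: ABR} for all $V>0$ at once, with
$$
C_k=k^{-1}\exp\big(A4^k/(k+1)\big).
$$
A bound for the $2k$-th moment, such as those of Soundararajan \cite{Sou09} and Harper \cite{Har13}, does not give this through Markov's inequality, which loses the factor $\sqrt{\log\log T}$.

The third result needs no hypothesis. Let $N(\sigma,T)$ count the zeros $\rho$ with $\re\rho>\sigma$ and $0<\im\rho\leq T$, with multiplicity.

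\begin{thm}\label{thm: uncond}
There is an absolute constant $A$ such that, for all $T\geq A$, $k>0$ and $V\in\R$,
\begin{multline*}
\frac1T\m\big\{t\in[T,2T]:\log|\zeta(1/2+\ii t)|>V\big\}\\
\leq\exp\Big(\frac{A\,4^k}{1+k}\Big)\frac{(\log T)^{k^2}e^{-2kV}}{k\sqrt{\log\log T}}+Ae^{13k}\,\frac{N\big(\frac12+\frac1{\log T},3T\big)}{T\log T}.
\end{multline*}
\end{thm}

Thus \eqref{eqn: ABR} survives if a fraction $(\log T)^{-k^2-\e}$ of the zeros lie off the line, in arbitrary positions. That much larger values force zeros off the line is a classical principle; see \cite{MT24} for a recent use. The bibliography of \cite{Twi26} lists a preprint of December 2026 whose title announces the extended Riemann Hypothesis. We have not examined it and do not use it. If it is correct, Theorems \ref{thm: local} and \ref{thm: uniform} are unconditional, and the latter contains Theorem \ref{thm: uncond}.

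These results fall short of Radziwi\l\l's conjecture \cite{Rad11}, which predicts an asymptotic formula in \eqref{eqn: ABR} with a constant that decays rapidly in $k$. We do not obtain such decay. Heuristically, the factor $\exp(4^k/k)$ is the contribution of zeros gathered in equally spaced clusters. We see no way to discount these further without mean values of Dirichlet polynomials longer than $T$.

\subsection{The Barrier Scheme}
Let $H=T^\theta$ and $L=\log H$. We sample $\tau$ uniformly from $[T,T+H]$, write $\PP$ and $\E$ for its law and expectation, and put $s=1/2+\ii\tau$. As in \cite{Har13,ABR20,ABR26}, the primes are cut into blocks. Instead of stopping at the first block that crosses a barrier, we raise a barrier until all blocks lie below it. The barrier is shaped so that reaching level $R$ costs a probability $e^{-2R}$, whichever block is responsible.

Let $\kappa$ be a parameter exceeding a large absolute constant, with $e^\kappa\leq L^2$. The checkpoints are
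$$
T_j=H^{\beta_j},\qquad\beta_j=\tfrac23e^{-(J-j)/\kappa},\qquad0\leq j\leq J,
$$
where $J$ is the largest integer for which $T_0\geq e^\kappa$. Then $T_0\asymp e^\kappa$. For $1\leq j\leq J$, let $\mathcal P_j$ be the set of primes in $(T_{j-1},T_j]$. Mertens's theorem gives $\nu_j=\sum_{p\in\mathcal P_j}1/p\leq c_0/\kappa$ for an absolute $c_0\geq1$. Define
$$
Y_j=\sum_{p\in\mathcal P_j}\Big(\frac1{p^s}+\frac1{2p^{2s}}\Big),\qquad\Pi_j(b)=\sum_{T_{j-1}<p\leq H^b}\frac1{p^s},\qquad M_j=\int|\Pi_j(b)|\,\rd\mu_j(b),
$$
where $\mu_j$ is the average of the uniform law on $[\beta_{j-1},\beta_j]$ and the point mass at $\beta_j$. We will use the $2m_j$-th moment of $M_j$, where
\begin{equation}\label{eqn: m}
m_j=\Big\lfloor\Big(1-\frac1{4\kappa}\Big)\frac1{\beta_j}\Big\rfloor,\qquad\beta_j\leq\frac1{m_j}\leq3\beta_j.
\end{equation}
The good events are
$$
G_R=\{M_j\leq U_j(R),\ \forall\,1\leq j\leq J\},\qquad U_j(R)=\Big(\frac{e^3c_0}{\kappa\beta_j}\Big)^{1/2}e^{R/m_j}.
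$$
They increase with $R$. Since $M_j\leq2\sqrt{T_j}$, the event $G_R$ is certain for $R\geq L$. From now on, $R$ is an integer with $e^\kappa\leq R\leq L^2$, and
$$
S_R=\sum_{j\geq1:\ \beta_j\leq1/R}Y_j,\qquad w=\min\big(\tfrac12\log R,\kappa\big)\in[\kappa/2,\kappa].
$$
The theorems rest on two propositions. The first is deterministic.

\begin{prop}\label{prop: pointwise}
Assume the Riemann Hypothesis. Write $\log\zeta(s+\ii h/L)=S_R+\mathcal E(h)$. There is an absolute $c_1>0$ such that on $G_R$, for $|h|\leq1$ away from zeros,
\begin{equation}\label{eqn: real}
\re\mathcal E(h)\leq\frac{\Delta_R}\theta,\qquad\Delta_R=\frac{R\log2}w+\frac{c_1R}{\kappa^2}.
\end{equation}
Moreover,
\begin{equation}\label{eqn: imag}
|\im\mathcal E(h)|\ll\frac R{\theta\kappa},\qquad\int_{-1}^1|\mathcal E(h)|^2\,\rd h\ll\frac{R^3}{\theta^2}.
\end{equation}
\end{prop}

The constant $\log2$ is the one found by Chandee and Soundararajan \cite{CS11} by means of extremal functions. Here it comes from a Schwarz lemma, which is local and so adapts to zeros off the line.

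For the second proposition, we identify $\C$ with $\R^2$ and let $\pi_d$ be the projection on the first $d$ coordinates.

\begin{prop}\label{prop: walk}
Let $d\in\{1,2\}$ and $k,u\in\R^d$ with $|k|\leq\kappa-2$. Then
\begin{align}
\PP\big(G_R\cap\{|\pi_dS_R-u|\leq1\}\big)&\ll R^3\,\frac{L^{|k|^2}e^{-2k\cdot u}}{(\log L)^{d/2}},\label{eqn: base}\\
\PP\big((G_R\setminus G_{R-1})\cap\{|\pi_dS_R-u|\leq1\}\big)&\ll R^3e^{-2R}\,\frac{L^{|k|^2}e^{-2k\cdot u}}{(\log L)^{d/2}}.\label{eqn: step}
\end{align}
Furthermore, there are $R$ and $C'$, depending only on $\kappa$, such that for $L$ large in terms of $\kappa$ and all $Z\in\C$ with $|Z|\leq\frac\kappa2\log L$,
\begin{equation}\label{eqn: lower}
\PP\big(G_R\cap\{|S_R-Z|\leq C'\}\big)\gg_\kappa\frac{e^{-|Z|^2/\log L}}{\log L}.
\end{equation}
\end{prop}

Proposition \ref{prop: pointwise} is proved in Section \ref{sect: pointwise}, Theorem \ref{thm: uncond} in Section \ref{sect: off}, and Proposition \ref{prop: walk} in the appendix. Below, $B$ is a large absolute constant, chosen after all the constants in the two propositions.

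\begin{proof}[Proof of Theorem \ref{thm: local}]
Take $\kappa=B(1+K/\theta)$. Since $\log L=\log\log T+\log\theta$, we have $|Z|\leq2K\log L$, and we may replace $\log\log T$ by $\log L$ in the claim. Let $q$ be the proportion to be estimated, and let
$$
\mathcal N=\m\{|h|\leq1:|\log\zeta(s+\ii h/L)-Z|\leq C\}.
$$
By Fubini's theorem, $q\leq\E[\mathcal N]\leq2q+\OO(1/H)$.

For the lower bound, take $R$ and $C'$ as in \eqref{eqn: lower}. By \eqref{eqn: imag} and Chebyshev's inequality, $\mathcal N\geq1$ on the event in \eqref{eqn: lower} once $C$ is large in terms of $\theta$ and $K$. The error $\OO(1/H)$ is negligible.

For the upper bound, let $C>0$ be fixed. Suppose that $G_R$ holds and $\mathcal N>0$. Choose $n\in\Z^2$ with $|S_R-Z-n|\leq1$. Proposition \ref{prop: pointwise} forces
$$
n_1\geq-\lambda,\qquad|n_2|\leq\lambda,\qquad\lambda=\OO\Big(\frac R{\theta\kappa}\Big)+C+1.
$$
Every $h$ counted by $\mathcal N$ has $|\mathcal E(h)|\geq|n|-C-1$, so $\mathcal N\ll_{\theta,C}R^3/(1+|n|^2)$. We use Proposition \ref{prop: walk} with $d=2$, $u=Z+n$ and $k=Z/\log L$. As $\re Z\geq0$, the choice of $\kappa$ gives $-2k\cdot n\leq8K\lambda\leq R+\OO_{K,C}(1)$. The sum of $1/(1+|n|^2)$ over $|n_2|\leq\lambda$ is $\OO(\lambda)$. Put $R_0=\lceil e^\kappa\rceil$ and partition the space into $G_{R_0}$ and the events $G_R\setminus G_{R-1}$, $R>R_0$. This gives
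$$
\E[\mathcal N]\ll_{\theta,K,C}\frac{e^{-|Z|^2/\log L}}{\log L}\Big(R_0^7e^{R_0}+\sum_{R>R_0}R^7e^{-R}\Big),
$$
and the last factor depends only on $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: uniform}]
Take $\kappa=k/\theta+B$ and $R_0=\lceil4^\kappa/\kappa\rceil$. It suffices to prove the bound with $e^{\OO(R_0)}$ as the first factor. Since $|\zeta(s)|\leq T$, we may assume $V\leq L/\theta$. If $R_0>L^2$, then $ke^{2kV}\sqrt{\log L}\leq e^{3\kappa L}\leq e^{R_0}$, and the bound is trivial.

Otherwise, partition the space into $G_{R_0}$ and the events $G_R\setminus G_{R-1}$, $R>R_0$. On $G_R$, the inequality $\log|\zeta(s)|>V$ implies $\re S_R>V-\Delta_R/\theta$. Apply Proposition \ref{prop: walk} with $d=1$ and $u=V-\Delta_R/\theta+n$, and sum over integers $n\geq0$, using $\sum_ne^{-2kn}\leq\kappa/k$. The probability is
\begin{equation}\label{eqn: sum R}
\ll\kappa\,\frac{L^{k^2}e^{-2kV}}{k\sqrt{\log L}}\Big(R_0^3e^{2(\kappa-B)\Delta_{R_0}}+\sum_{R>R_0}R^3e^{2(\kappa-B)\Delta_R-2R}\Big).
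\end{equation}
Because $w\leq\kappa$,
$$
2(\kappa-B)\Delta_R-2R\leq\frac{2R}w(\kappa\log2-w)-\frac{2R}\kappa(B\log2-c_1).
$$
The first term on the right is negative if $w=\kappa$. If $w=\frac12\log R$, it equals $\frac Rw\log(4^\kappa/R)\leq\frac2\kappa\cdot\frac{4^\kappa}e\leq R_0$. The right side is therefore at most $R_0-R/\kappa$. Hence the bracket in \eqref{eqn: sum R} is $\ll e^{4R_0}$.
\end{proof}

\noindent{\bf Notation}. Implied constants are absolute unless a subscript says otherwise. In particular, they do not depend on $\kappa$, $R$ or $\theta$. We use freely that $\beta_{j-1}\geq0.9\beta_j$, and that $\sum_j(x\beta_j)^ae^{-x\beta_j}\ll_a\kappa$ for $a,x>0$.

\section{Proof of Proposition \ref{prop: pointwise}}\label{sect: pointwise}
We work on the scale $1/L$ around $s$, and set
$$
F(z)=\zeta(s+z/L),\qquad\phi=-\frac{F'}F,\qquad P(z)=-\sum_{p\leq T_J}\log(1-p^{-s-z/L}),\qquad r=\Big(1+\frac1\kappa\Big)R.
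$$
A nontrivial zero $\rho$ corresponds to $z_\rho=L(\rho-s)$. For $\re s'\geq1/2$ and $|s'|\geq2$, the Hadamard product and Stirling's formula give
$$
\re\frac{\zeta'}\zeta(s')=\sum_\rho\re\frac1{s'-\rho}-\frac12\log\frac{|s'|}{2\pi}+\OO(1/|s'|).
$$
If $\re z\geq0$ and $|z|\leq2H$, then $T/2\leq|s+z/L|\leq3T$, so
\begin{equation}\label{eqn: Hadamard}
\re\phi(z)=\delta(z)-\sum_\rho\re\frac1{z-z_\rho},\qquad0\leq\delta(z)\leq\frac1{2\theta}-\frac1{4L}.
\end{equation}
We fix $z_*$ with $\re z_*\geq0$ and $|z_*|\leq2$, and use the coordinate $v$ on the rectangle
$$
\mathcal R=\{z_*+rv:\ 0\leq\re v\leq12,\ |\im v|\leq\kappa\}.
$$
Its points satisfy $|z|\leq L^3$. The next two lemmas are unconditional.

\subsection{Sums over Primes}
\begin{lem}\label{lem: primes}
On $G_R$, we have
\begin{align}
P'(z)&\ll\sqrt\kappa\,|z|\,(\re z)^{-3/2}&&\text{for }\re z\geq4r,\label{eqn: Pprime}\\
P(z)&=S_R+\OO(\sqrt{\kappa R})&&\text{for }\re z\geq12r,\ |z|\leq13r.\label{eqn: PS}
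\end{align}
There is also a function $Q$, holomorphic on $\mathcal R$, such that $Q\ll1+|v|$ on $\mathcal R$ and
\begin{equation}\label{eqn: Q}
Q\ll(1+|v|)e^{-w/2}\ \text{ if }\re v\geq\tfrac12,\qquad P'+Q\ll(1+|v|)e^{-12w}\ \text{ if }\re v=12.
\end{equation}
\end{lem}

\begin{proof}
For a smooth function $f$ on $[\beta_{j-1},\beta_j]$, partial summation gives on $G_R$
\begin{equation}\label{eqn: partial}
\sum_{p\in\mathcal P_j}f\Big(\frac{\log p}L\Big)\frac1{p^s}\ll\frac{e^{R/m_j}}{\sqrt{\kappa\beta_j}}\Big(\sup|f|+\frac{\beta_j}\kappa\sup|f'|\Big).
\end{equation}
Write $-P'=D_0+\sum_{j\geq1}D_j$, where $D_j$ collects the first powers of the primes in $\mathcal P_j$. Let $x=\re z\geq0$. The choice $f(b)=be^{-zb}$ yields
\begin{equation}\label{eqn: Dj}
D_j(z)\ll\sqrt{\beta_j/\kappa}\,\big(1+|z|\beta_j/\kappa\big)\exp(R/m_j-x\beta_{j-1}).
\end{equation}
The small primes and the higher powers are bounded trivially. Since $T_0\asymp e^\kappa\leq L^2$,
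\begin{equation}\label{eqn: D0}
D_0(z)\ll\frac1L\sum_{p\leq T_0}\frac{\log p}{p^{1/2+x/L}}+\frac1L\sum_{p\leq T_J}\frac{\log p}{p^{1+2x/L}}\ll\min\Big(1,\frac{e^{\kappa/2}}x\Big).
\end{equation}
If $x\geq4r$, the exponent in \eqref{eqn: Dj} is at most $-x\beta_j/10$ by \eqref{eqn: m}. Summing over $j$ gives \eqref{eqn: Pprime}.

By \eqref{eqn: Pprime}, it is enough to prove \eqref{eqn: PS} at $z=12r$. The primes up to $T_0$ and the powers above the second contribute $\OO(e^{\kappa/2})$ to $P(z)-S_R$. If $\beta_j\leq1/R$, the primes of $\mathcal P_j$ contribute $\OO(R\sqrt{\beta_j/\kappa})$, by \eqref{eqn: partial} with $f(b)=e^{-zb}-1$, and their squares contribute $\OO(R\beta_j/\kappa)$. If $\beta_j>1/R$, we take $f(b)=e^{-zb}$, and the two contributions are $\OO((\kappa\beta_j)^{-1/2})$ and $\OO(e^{-R\beta_j}/\kappa)$. The total is $\OO(\sqrt{\kappa R})$.

Finally, put $y_j=r\beta_j$ and $Q=D_0+\sum_{j\geq1:\,y_j\leq w}D_j$. Suppose that $y_j\leq2\kappa$. Then $\beta_j\leq1/(4\kappa)$, so $m_j\beta_j\geq1-1/(2\kappa)$ and $R/m_j\leq y_j$. Also $y_j-y_{j-1}\leq2$ and $r^{-1/2}\leq e^{-w}$. On $\mathcal R$, the bound \eqref{eqn: Dj} thus becomes
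$$
D_j\ll(1+|v|)\sqrt{y_j/\kappa}\,\exp\big(-w+(1-\re v)y_j\big).
$$
The points $y_j\geq w/2$ are at least $1/8$ apart, and the remaining ones satisfy $\sum\sqrt{y_j/\kappa}\ll\kappa$. With \eqref{eqn: D0}, this proves both bounds on $Q$. When $\re v=12$, it also shows that the terms with $w<y_j\leq2\kappa$ add up to $\OO((1+|v|)e^{-12w})$. For $y_j>2\kappa$ and $\re v=12$, the exponent in \eqref{eqn: Dj} is at most $-7y_j$. These terms add up to $\OO((1+|v|)e^{-12\kappa})$.
\end{proof}

\subsection{A Schwarz Lemma}
\begin{lem}\label{lem: Schwarz}
Suppose that $G_R$ holds. Let $\psi$ be holomorphic on $\mathcal R$ with $\re\psi\leq1/2$, and assume that
\begin{equation}\label{eqn: right side}
\frac{\psi+\theta P'}{1-\psi}\ll e^{-12\kappa}\qquad\text{on the side }\re v=12.
\end{equation}
Then there is $w'=w-\OO(1)$ such that $\Theta=\psi/(1-\psi)$ satisfies
\begin{equation}\label{eqn: Theta}
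|\Theta(z_*+rv)|\leq e^{-w'\min(v,1/2)},\qquad0\leq v\leq12.
\end{equation}
Consequently,
\begin{equation}\label{eqn: integral}
\int_0^{12r}\re\psi(z_*+x)\,\rd x\leq\frac{R\log2}w+\OO\Big(\frac R{\kappa^2}\Big).
\end{equation}
\end{lem}

\begin{proof}
The assumption on $\re\psi$ gives $|\Theta|\leq1$ and $|1-\psi|\geq1/2$. Let $\Phi=(\psi-\theta Q)/(1-\psi)$. By Lemma \ref{lem: primes} and \eqref{eqn: right side}, we have $\Phi\ll1+|v|$ on $\mathcal R$, and $\Phi\ll(1+|v|)e^{-12w}$ on its right side. Hence $\Phi e^{wv+v^2}\ll1$ on the vertical sides. On the horizontal sides it is $\ll\kappa e^{12\kappa-\kappa^2}\ll1$. By the maximum principle, $\Phi\ll e^{-w\re v+(\im v)^2}$ on $\mathcal R$. With \eqref{eqn: Q}, we get for an absolute $c_2\geq1$
$$
|\Theta|\leq|\Phi|+2|Q|\leq c_2e^{-w/2+(\im v)^2},\qquad\re v\geq1/2.
$$
Put $w'=w-2\log c_2-1$. This gives \eqref{eqn: Theta} for $v\geq1/2$. Moreover, $|\Theta e^{w'v+v^2}|\leq1$ on the four sides of the rectangle $0\leq\re v\leq1/2$, $|\im v|\leq\kappa$. The maximum principle gives \eqref{eqn: Theta} for $v\leq1/2$.

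For $|\Theta|<1$ we have $\re\psi=\re\frac\Theta{1+\Theta}\leq\frac{|\Theta|}{1+|\Theta|}$. The integral in \eqref{eqn: integral} is therefore at most
$$
r\int_0^\infty\frac{\rd v}{1+e^{w'v}}+12re^{-w'/2}=\frac{r\log2}{w'}+12re^{-w'/2}.
$$
The claim follows since $w\asymp\kappa$.
\end{proof}

\subsection{Reaching the Critical Line}
We now assume the Riemann Hypothesis and the event $G_R$. Let $\psi=\theta\phi$ and $z_*=1+\ii h$. Each $z_\rho=\ii y_\rho$ is purely imaginary, so \eqref{eqn: Hadamard} gives $\re\psi\leq1/2$ for $\re z>0$, $|z|\leq2H$.

We first check \eqref{eqn: right side}. Let $\Phi_0=(\psi+\theta P')/(1-\psi)$. For $x=\re z\geq L$, the Dirichlet series gives
\begin{equation}\label{eqn: series}
\phi(z)+P'(z)\ll T_J^{1/2-x/L}\leq e^{-x/3}.
\end{equation}
If $4r<L$, consider $\frac rz\Phi_0(z)e^{(z-4r)/3}$ on the rectangle $4r\leq x\leq L$, $|\im z|\leq H$. It is $\OO(1)$ on the left side by \eqref{eqn: Pprime}, and on the right side by \eqref{eqn: series}. It is $\OO(1)$ on the other two sides because $|\Phi_0|\leq1+2|P'|\ll H^{1/3}$ trivially. In all cases, therefore,
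\begin{equation}\label{eqn: Phi0}
\Phi_0(z)\ll\frac{|z|}re^{-(x-4r)/3},\qquad x\geq4r,\ |z|\leq H.
\end{equation}
This implies \eqref{eqn: right side}, so Lemma \ref{lem: Schwarz} applies.

On the horizontal half-line to the right of $z_1=z_*+12r$, we have $P'\ll1$. For $x\leq L$, the identity $(1-\psi)(1+\Phi_0)=1+\theta P'$ then shows that $1-\psi\ll1$. By \eqref{eqn: series} and \eqref{eqn: Phi0}, $\phi+P'\ll\theta^{-1}e^{-x/5}$ on the whole half-line. Integrating and using \eqref{eqn: PS}, we find
\begin{equation}\label{eqn: z1}
\log F(z_1)=S_R+\OO(\theta^{-1}\sqrt{\kappa R}).
\end{equation}
Now $\log F(\ii h)=\log F(z_1)+\theta^{-1}\int_0^{1+12r}\psi(x+\ii h)\,\rd x$. We use $\re\psi\leq1/2$ on $[0,1]$ and \eqref{eqn: integral} on the rest. This proves \eqref{eqn: real}.

For \eqref{eqn: imag} we follow Selberg's treatment of the argument, see \cite[\S14.21]{Tit86}. Let $\alpha=1+r/\kappa$. For $\alpha\leq x\leq1+12r$, the bound \eqref{eqn: Theta} gives $|\Theta(x+\ii h)|\leq e^{-1/3}$, and so $\psi\ll|\Theta|$. From \eqref{eqn: Theta}, \eqref{eqn: z1} and \eqref{eqn: Hadamard}, we obtain
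\begin{equation}\label{eqn: alpha}
\log F(\alpha+\ii h)-S_R\ll\frac\alpha\theta,\qquad\phi(\alpha+\ii h)\ll\frac1\theta,\qquad\sum_\rho\frac{\alpha^2}{\alpha^2+(h-y_\rho)^2}\ll\frac\alpha\theta.
\end{equation}
The Hadamard product gives $\phi'(z)=\sum_\rho(z-z_\rho)^{-2}+\OO(1/T)$ on the segment from $\ii h$ to $\alpha+\ii h$. Integrating twice, we get
$$
\log F(\ii h)=\log F(\alpha+\ii h)+\alpha\phi(\alpha+\ii h)+\sum_\rho\ell\Big(\frac{h-y_\rho}\alpha\Big)+\OO(1),
$$
where $\ell(y)=\log\frac{\ii y}{1+\ii y}+\frac1{1+\ii y}$. Since $\im\ell(y)\ll1/(1+y^2)$, the first bound in \eqref{eqn: imag} follows from \eqref{eqn: alpha}. Since $\ell(y)\ll\log(1+y^{-2})$, the term indexed by $\rho$ has norm $\ll\sqrt\alpha\,\alpha^2/(\alpha^2+y_\rho^2)$ in $L^2([-1,1])$. Minkowski's inequality and \eqref{eqn: alpha} give $\|\mathcal E\|_2\ll\alpha^{3/2}/\theta$, which proves the second bound.\qed

\section{Zeros off the Critical Line}\label{sect: off}
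In this section $\theta=1$, so $L=\log T$, and no hypothesis is made. We first show that the event $G_R$ by itself produces a zero-free region. Approximations of $\zeta$ by a finite Euler product and its reflection were studied by Gonek \cite{Gon12}.

\begin{lem}\label{lem: Euler}
On $G_R$, for $z_0=x_0+\ii y_0$ with $x_0\geq10r+|y_0|^{4/5}$, we have
$$
F(z_0)=e^{P(z_0)}\big(1+\OO(e^{-x_0/10})\big).
$$
\end{lem}

\begin{proof}
For $x=\re z\geq L$, the Dirichlet series gives
\begin{equation}\label{eqn: trivial Euler}
F(z)e^{-P(z)}-1\ll T_J^{1/2-x/L}\leq e^{-x/3}.
\end{equation}
We may thus assume $x_0<L$. Let $\Gamma$ be the curve $x=\min(4r+|y|^{3/4},50L)$, where $z=x+\ii y$. If $x\geq4r+|y|^{3/4}$, integrate \eqref{eqn: Pprime} along the polygonal path through $z$, $|z|+\ii y$, $|z|$ and $4r$. This gives $P(z)-P(4r)\ll\sqrt\kappa\,|z|/\sqrt x\ll|z|^{3/4}$. As $P\ll1$ on the line $x=50L$, it follows that
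\begin{equation}\label{eqn: growth}
P(z)-P(z_0)\ll|z|^{3/4}+|z_0|^{3/4}\quad(z\in\Gamma),\qquad P(z_0)\ll L^{15/16}.
\end{equation}

Let $\e_n=n^{-5/4}/50$, so that $\sum\e_n\leq1/10$, and put $W(u)=e^{u/2}\prod_{n\geq1}\frac{\sinh(\e_nu)}{\e_nu}$. The $n$-th factor has modulus at most $e^{\e_n|\re u|}\min(1,1/|\e_nu|)$. Counting the $n$ with $\e_n|u|\geq e$, we get for some $c>0$
$$
W(u)\ll\exp\big(\tfrac12\re u+\tfrac1{10}|\re u|-2c|u|^{4/5}\big).
$$
The functional equation reads $F(z)=\chi(s+z/L)\overline{F(-\bar z)}$. Recall that $\chi(\sigma+\ii t)\ll(1+|t|)^{1/2-\sigma}$ for $-50\leq\sigma\leq1/2$. Hence, for $0\leq x\leq50L$,
\begin{equation}\label{eqn: kernel}
|W(z-z_0)|+|\chi(s-\bar z/L)W(-\bar z-z_0)|\ll\exp\big(\tfrac35x-\tfrac25x_0-c|y-y_0|^{4/5}\big).
\end{equation}
The pole of $F$ is at distance at least $T$ from $z_0$, so the residue theorem gives
$$
F(z_0)=\frac1{2\pi\ii}\Big(\int_{\re z=50L}-\int_{\re z=-50L}\Big)F(z)\frac{W(z-z_0)}{z-z_0}\,\rd z+\OO(T^{-3}).
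$$
Replace $F(z)$ by $e^{P(z)}$ in the first integral, and by $\chi(s+z/L)\overline{e^{P(-\bar z)}}$ in the second. By \eqref{eqn: trivial Euler} and \eqref{eqn: kernel}, the error is $\OO(T^{-33}\cdot T^{30})$.

Now move the first contour to $\Gamma$ and the second to its mirror image $-\bar\Gamma$. The only residue met is $e^{P(z_0)}$. Both curves stay at distance at least $1$ from $z_0$. By \eqref{eqn: growth}, \eqref{eqn: kernel} and $|y|^{3/4}\leq|y_0|^{3/4}+|y-y_0|^{3/4}$, the new integrals are
$$
\ll|e^{P(z_0)}|\exp\big(\tfrac{12}5r-\tfrac25x_0+\OO(|z_0|^{3/4})\big)\ll|e^{P(z_0)}|e^{-x_0/10}.
$$
Here we used $r\leq x_0/10$ and $|z_0|\ll x_0^{5/4}$. The error $\OO(T^{-3})$ obeys the same bound by \eqref{eqn: growth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: uncond}]
Take $\kappa=k+B$ and $\eta=e^{-13\kappa}$. Let $\mathcal Z$ be the multiset of zeros counted by $N(\frac12+\frac1L,3T)$, and define
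$$
\mathcal X=\big\{\exists\,y>0:\ \#\{\rho\in\mathcal Z:|\im\rho-\tau|\leq y/L\}>\eta y\big\}.
$$
The Hardy--Littlewood maximal inequality for finite measures gives $\PP(\mathcal X)\ll\#\mathcal Z/(\eta TL)$. This is the second term in the theorem. The proof of Theorem \ref{thm: uniform} used the Riemann Hypothesis only through \eqref{eqn: real} at $h=0$. It remains to prove that inequality on $G_R\setminus\mathcal X$, possibly with a larger $c_1$.

By Lemma \ref{lem: Euler}, every zero has $\re z_\rho<10r+|\im z_\rho|^{4/5}$. We claim that
\begin{equation}\label{eqn: sparse}
\sum_{\rho\in\mathcal Z}\frac{\re z_\rho}{|z-z_\rho|^2}\ll\eta\kappa\leq e^{-12\kappa}\qquad\text{for }12r\leq\re z\leq13r,\ |\im z|\leq\kappa r.
\end{equation}
Indeed, at most $2\eta\kappa r$ of these zeros have $|\im z_\rho|\leq2\kappa r$. They satisfy $\re z_\rho\leq11r$, so each contributes $\OO(1/r)$. For $y\geq2\kappa r$, the zeros with $y<|\im z_\rho|\leq2y$ contribute $\OO(\eta(r+y^{4/5})/y)$. The dyadic sum of this over $y$ is $\OO(\eta)$.

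We reflect the zeros of $\mathcal Z$ across the critical line by setting
$$
\mathcal B(z)=\prod_{\rho\in\mathcal Z}\frac{z-z_\rho}{z+\bar z_\rho},\qquad\widetilde F=F/\mathcal B,\qquad\psi=-\widetilde F'/\widetilde F.
$$
Then $|\widetilde F(0)|=|\zeta(s)|$. In the region of \eqref{eqn: sparse}, the identity $|z+\bar z_\rho|^2=|z-z_\rho|^2+4\re z\re z_\rho$ gives
\begin{equation}\label{eqn: Blaschke}
\mathcal B'/\mathcal B\ll e^{-12\kappa},\qquad\log|\mathcal B|\ll re^{-12\kappa}.
\end{equation}
Let $\tilde z_\rho=-\bar z_\rho$ for $\rho\in\mathcal Z$, and $\tilde z_\rho=z_\rho$ otherwise. For $\re z\geq0$ and $|z|\leq L^3$, the zeros with $\im\rho\notin(0,3T]$ increase the right side of \eqref{eqn: Hadamard} by at most $\sum L/|z-z_\rho|^2\ll1/T$. Therefore
\begin{equation}\label{eqn: reflected}
\re\psi(z)\leq\frac12-\sum_{0<\im\rho\leq3T}\re\frac1{z-\tilde z_\rho},
\end{equation}
and every $\tilde z_\rho$ in this sum has real part at most $1$.

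Take $z_*=2$. Then $\psi$ is holomorphic on $\mathcal R$, with $\re\psi\leq1/2$. On the right side of $\mathcal R$, Lemma \ref{lem: Euler} and Cauchy's estimate give $\phi+P'\ll e^{-r}$. With \eqref{eqn: Blaschke}, this verifies \eqref{eqn: right side}. Combining \eqref{eqn: integral}, Lemma \ref{lem: Euler}, \eqref{eqn: PS} and \eqref{eqn: Blaschke}, we get
$$
\log|\widetilde F(2)|\leq\re S_R+\frac{R\log2}w+\OO\Big(\frac R{\kappa^2}\Big).
$$
Finally, integrate \eqref{eqn: reflected} over $[0,2]$. Since $|\tilde z_\rho|\leq|2-\tilde z_\rho|$, we obtain $\log|\widetilde F(0)|\leq\log|\widetilde F(2)|+1$. This proves \eqref{eqn: real} at $h=0$.
\end{proof}

\appendix
\section*{Appendix}
\section{A Polynomial Weight and its Mean Square}
We localize the walk with a Fourier integral of truncated exponentials. The construction goes back to \cite{RS15,ABR20}. Our version is modeled on Lemmas 2, 3 and 6 of \cite{HH26}, with two dimensions and uniformity in $k$.

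Fix $d$, $k$ and $u$ as in Proposition \ref{prop: walk}, and abbreviate $\pi_dY_j$ to $Y_j$. Let $I$ be the set $\{j\geq1:\beta_j\leq1/R\}$, possibly with one element removed. Put $S=\sum_{j\in I}Y_j$ and $\nu=\sum_{j\in I}\nu_j$. By Mertens's theorem,
\begin{equation}\label{eqn: nu}
\log L-2\log R\leq\nu\leq\log L,\qquad\text{so}\qquad\frac1{1+\nu}\ll\frac{\log R}{\log L}.
\end{equation}
Let $g$ be a fixed smooth probability density supported in the unit ball of $\R^d$. Let $e_n(x)=\sum_{i\leq n}x^i/i!$ and $n_j=\lceil10\kappa\beta_j^{-1/2}\rceil$. Extend the dot product bilinearly to $\C^d$, and define
$$
\mathcal D=\int g(\xi)\,e^{-\omega\cdot u}\prod_{j\in I}e_{n_j}(\omega\cdot Y_j)\,\rd\xi\quad(\omega=k+\ii\xi),\qquad\Psi=\frac{e^{|k|^2\nu-2k\cdot u}}{(1+\nu)^{d/2}}.
$$

\begin{lem}\label{lem: weight}
On $G_R$, we have $\mathcal D\ll e^{k\cdot(S-u)}(1+|S-u|)^{-2}$. If in addition $|S-u|\leq1$, then $|\mathcal D|\geq e^{-\kappa}/2$.
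\end{lem}

\begin{proof}
On $G_R$, each $j\in I$ has $|Y_j|\leq2M_j+\nu_j\leq\beta_j^{-1/2}$. Hence $|\omega\cdot Y_j|\leq n_j/10$ for all $\xi\in\C^d$ with $|\xi|\leq2$. The elementary bound
\begin{equation}\label{eqn: Taylor}
|e^x-e_n(x)|\leq e^{-n+e|x|}
\end{equation}
gives $\prod_je_{n_j}(\omega\cdot Y_j)=e^{\omega\cdot S}(1+\e(\xi))$, with $\e$ entire and $\e\ll\sum_je^{-n_j/2}\ll R^{-1/2}$ for such $\xi$. Thus
$$
\mathcal D=e^{k\cdot(S-u)}\int g(\xi)(1+\e(\xi))e^{\ii\xi\cdot(S-u)}\,\rd\xi.
$$
By Cauchy's estimates, the first two derivatives of $\e$ are bounded on the support of $g$. Two integrations by parts give the first claim. If $|S-u|\leq1$, the real part of the integral is at least $\cos1-\OO(R^{-1/2})\geq1/2$.
\end{proof}

\begin{lem}\label{lem: mean}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\mathcal Q=\sum q_nn^{-\ii\tau}$ be supported on integers $n\leq H^{1-1/(4\kappa)}$ with no prime factor in $\bigcup_{j\in I}\mathcal P_j$. Then $\E[|\mathcal D\mathcal Q|^2]\ll\Psi\sum|q_n|^2$.
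\item[(b)] If $u=\nu k$, then $\E[|\mathcal D|^2]\gg\Psi$.
\item[(c)] For $1\leq j\leq J$ and $\beta_{j-1}\leq b\leq\beta_j$, we have $\E[|\mathcal D\,\Pi_j(b)|^2]\leq e^{\OO(\kappa)}\Psi$.
\end{enumerate}
\end{lem}

\begin{proof}
The mean value theorem of Montgomery and Vaughan \cite{MV74} states that, for real numbers $\lambda_n$ at mutual distance at least $\delta$,
$$
\E\Big[\Big|\sum_nc_ne^{-\ii\lambda_n\tau}\Big|^2\Big]=\Big(1+\OO\Big(\frac1{\delta H}\Big)\Big)\sum_n|c_n|^2.
$$
Since $2\sum_{j\in I}n_j\beta_j\ll\kappa^2R^{-1/2}$, the weight $\mathcal D$ is a linear combination of terms $(m/n)^{-\ii\tau}$ with $mn\leq H^{1/(20\kappa)}$. In each of the three cases, distinct frequencies are then at least $H^{-1+1/(10\kappa)}$ apart. Up to a factor in $[1/2,2]$, we may therefore replace the $p^{-\ii\tau}$ by independent variables $X(p)$, uniform on the unit circle. We work in this Steinhaus model for the rest of the proof.

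For $p>T_0$ and $\lambda\in\C^d$ with $|\lambda|\leq10\kappa$, a Taylor expansion gives
$$
\E\Big[\exp\Big(\lambda\cdot\pi_d\Big(\frac{X(p)}{\sqrt p}+\frac{X(p)^2}{2p}\Big)\Big)\Big]=\exp\Big(\frac{\lambda\cdot\lambda}{4p}+\OO\Big(\frac{\kappa^3}{p^{3/2}}\Big)\Big).
$$
These errors add up to $\OO(1/\kappa)$. As $\nu_j\ll1/\kappa$, we get $\log|\E[e^{\lambda\cdot Y_j}]|=\OO(\kappa)$ and $\E[e^{4\kappa|Y_j|}]\leq e^{\OO(\kappa)}$. For $\omega=k+\ii\xi$ and $\omega'=k-\ii\xi'$ with $\xi,\xi'$ in the unit ball, \eqref{eqn: Taylor} now gives
\begin{equation}\label{eqn: factor}
\E\big[e_{n_j}(\omega\cdot Y_j)\,e_{n_j}(\omega'\cdot Y_j)\big]=\E\big[e^{(\omega+\omega')\cdot Y_j}\big]\big(1+\OO(e^{-n_j/2})\big).
\end{equation}
Multiplying over $j\in I$, we find
$$
\E[|\mathcal D|^2]=e^{|k|^2\nu-2k\cdot u}\iint g(\xi)g(\xi')\,e^{-\nu|\xi-\xi'|^2/4+\ii(\xi-\xi')\cdot(\nu k-u)}\big(1+\OO(1/\kappa)\big)\,\rd\xi\,\rd\xi'.
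$$
Taking absolute values inside the integral bounds this by $\OO(\Psi)$. If $u=\nu k$, it is also $\gg\Psi$. This proves (b), and (a) follows by independence.

If $j\notin I$, then (c) is a case of (a). If $j\in I$, inserting $|\Pi_j(b)|^2$ changes only the $j$-th factor \eqref{eqn: factor}. The old factor has modulus at least $e^{-\OO(\kappa)}$. The new one has modulus at most $\E[|\Pi_j(b)|^4]^{1/2}\,\E[e^{4\kappa|Y_j|}]^{1/2}\leq e^{\OO(\kappa)}$. This proves (c).
\end{proof}

\section{Proof of Proposition \ref{prop: walk}}
For $\mathcal Q$ as in Lemma \ref{lem: mean}(a), the two lemmas give
\begin{equation}\label{eqn: window}
\E\big[|\mathcal Q|^2\,\1(G_R\cap\{|S-u|\leq1\})\big]\ll e^{2\kappa}\Psi\sum|q_n|^2.
\end{equation}
By \eqref{eqn: nu} and $e^\kappa\leq R$, the quantity $\kappa e^{2\kappa}\Psi$ is at most a constant times the right side of \eqref{eqn: base}. The choice $\mathcal Q=1$ thus proves \eqref{eqn: base}.

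On $G_R\setminus G_{R-1}$, we have $M_j>U_j(R-1)$ for some $j$. By Jensen's inequality, the indicator of the latter event is at most
$$
U_j(R-1)^{-2m_j}\int|\Pi_j(b)^{m_j}|^2\,\rd\mu_j(b).
$$
The polynomial $\mathcal Q=\Pi_j(b)^{m_j}$ has length at most $H^{1-1/(4\kappa)}$. Its coefficients satisfy $\sum|q_n|^2\leq m_j!\,\nu_j^{m_j}\leq(c_0/(\kappa\beta_j))^{m_j}$, so
$$
U_j(R-1)^{-2m_j}\sum|q_n|^2\leq e^{-2(R-1)-3m_j}\ll e^{-2R-1/\beta_j}.
$$
If $\beta_j>1/R$, we apply \eqref{eqn: window} directly. If $\beta_j\leq1/R$, we first remove $j$ from $I$. On $G_R$, the condition $|\pi_dS_R-u|\leq1$ then implies $|S-u|\leq1+\beta_j^{-1/2}$. Covering this ball by unit balls multiplies the bound \eqref{eqn: window} by
$$
\OO\Big(\beta_j^{-1}\exp\big(2\kappa(2+\beta_j^{-1/2})\big)\Big)=\OO\big(e^{1/(2\beta_j)}\big),
$$
because $1/\beta_j\geq e^\kappa$. Since $\sum_je^{-1/(2\beta_j)}\ll\kappa$, a union bound over $j$ gives \eqref{eqn: step}.

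For \eqref{eqn: lower}, take $d=2$ and the full set $I$, so that $S=S_R$. Let $u=Z$ and $k=Z/\nu$. For fixed $\kappa$ and $R$ and large $L$, \eqref{eqn: nu} gives $|k|\leq\kappa-2$ and $\Psi\asymp_{\kappa,R}e^{-|Z|^2/\log L}/\log L$. By Lemma \ref{lem: mean}(c),
$$
\E[|\mathcal D|^2\1(G_R^{\rm c})]\leq\sum_j\frac{\E[|\mathcal D|^2M_j^2]}{U_j(R)^2}\leq e^{\OO(\kappa)}\Psi\sum_j\beta_je^{-2R\beta_j}\leq\frac{e^{\OO(\kappa)}}R\Psi.
$$
Fix $R$ large in terms of $\kappa$. Lemma \ref{lem: mean}(b) then gives $\E[|\mathcal D|^2\1(G_R)]\gg\Psi$. Next, use Lemma \ref{lem: weight}, and apply \eqref{eqn: window} with $\mathcal Q=1$ at the points $Z+n$, $n\in\Z^2$. The factors $e^{\pm2k\cdot n}$ cancel, leaving
$$
\E\big[|\mathcal D|^2\1(G_R\cap\{|S_R-Z|>C'\})\big]\ll e^{4\kappa}\Psi\sum_{|n|>C'-1}|n|^{-4}.
$$
For $C'$ large in terms of $\kappa$, this is less than half of $\E[|\mathcal D|^2\1(G_R)]$. On the rest of $G_R$, we have $|\mathcal D|^2\ll e^{2\kappa C'}$. Hence $\PP(G_R\cap\{|S_R-Z|\leq C'\})\gg e^{-2\kappa C'}\Psi$, which is \eqref{eqn: lower}.\qed

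\end{document}
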